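# Ranked Shadowing in the Lorenz 1963 Model with Arbitrarily Many Unstable Periodic Orbits: Periods, Weights, and Transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A chaotic trajectory can be coarse-grained by recording which unstable periodic orbit (UPO) is nearest to it. Maiocchi, Lucarini and Gritsun did this numerically for the classical Lorenz 1963 model, using all UPOs of symbolic length at most $N=14$. We analyse the construction rigorously for arbitrarily large $N$. First, UPOs of length at most $N-k$ appear among the $K$ nearest for a fraction of time at most $CKe^{-ck}$, uniformly in $N$. The shadowing time of a typical selected orbit is comparable to its trace-formula weight. Second, the Markov chain on the neighbourhoods of the UPOs is not a consistent approximation of the flow. Its entropy rate diverges like $\log N$, and no nontrivial subset of the attractor is a limit of bundles of UPOs. Recording the position along the nearest orbit restores the convergence of correlations.

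> *Which periodic orbit is closest to a chaotic trajectory, and what does its identity reveal? We show that the closest orbit is essentially a stretch of the trajectory's own past and future, closed into a loop of almost the greatest permitted length. Such a loop is well suited to computing averages. It is poorly suited to describing transport, because it does not record where along the loop the trajectory is.*

## I. INTRODUCTION

Periodic orbit theory reconstructs the natural measure of a chaotic attractor by weighting each periodic point with the inverse of its expanding multiplier [1]. A data-driven alternative lets a long trajectory determine the weights: each instant is assigned to the nearest orbit in a database, and visits and transitions are counted. We ask what this procedure computes as the database grows.

### A. Shadowing by Unstable Periodic Orbits: Earlier Work

Maiocchi, Lucarini and Gritsun [2] applied the procedure to the Lorenz 1963 (L63) model with 2536 UPOs. They observed that long orbits do most of the shadowing, and noted an apparent conflict with the trace formula. They also interpreted the subdominant eigenvectors of the transition matrix as relaxation modes, whose signs define quasi-invariant sets like those of Froyland and Padberg [3].

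Similar chains have been built for turbulent flows [4,5] and for the Lorenz '96 model [6], where the entropy rate of a chain was also computed. Page et al. [5] found the weights to be anticorrelated with instability, and Pughe-Sanford et al. [7] compared them with other weights. These studies are numerical and use finite databases.

The closest rigorous results concern short returns. Saussol, Troubetzkoy and Vaienti [8] related the first return time of a small ball to the Lyapunov exponents, to leading order. The exponent in Theorem 1(b) is the counterpart of their formula. For independent symbols, the least period of a typical word is within $O(1)$ of its length [9,10]. These results do not treat the competition between orbits in the Euclidean metric, the resulting weights, or the transitions.

### B. This paper

We prove four results for L63 at the classical parameters.

1. The nearest orbits have length $N-O(1)$, with an exponential tail that is uniform in $N$.
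2. Shadowing weights and trace-formula weights agree up to bounded factors, outside a set of small total weight. This removes the conflict noted in [2].
3. The entropy rate of the Markov chain grows like $\log N$. For large $N$ the sequence of nearest orbits is therefore not Markov.
4. Unions of UPO neighbourhoods stay a definite distance from every nontrivial set. The quasi-invariant bundles therefore have no nontrivial limit.

Section II treats shadowing and Section III treats transitions. Section IV discusses the scope of the results. The four theorems are proved in the Appendices.

## II. SHADOWING BY A COMPLETE SET OF UNSTABLE PERIODIC ORBITS

### A. The Model and Its Mathematical Framework

Let $S^t$ be the flow of

$$\dot X=10(Y-X),\qquad \dot Y=28X-Y-XZ,\qquad \dot Z=XY-\tfrac83Z. \tag{1}$$

Let $\Omega$ be its attractor, $\mu$ its physical measure, and $\Lambda_1>0>\Lambda_3$ its nonzero Lyapunov exponents. The letters $C,c$ denote positive constants that may change from line to line.

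We use the standard description of $\Omega$ as a geometric Lorenz attractor. It rests on Tucker's computer-assisted theorem [11] and on the regularity of the stable foliation; see [12, §2], [13, §2] and [14]. There is a smooth cross-section $\Sigma$, with $C^{1+\alpha}$ coordinates $\xi=(u,v)\in[-1,1]^2$, that has the following properties.

- **(L1)** The return map $F(u,v)=(f(u),g(u,v))$ is defined and injective for $u\ne0$. The attractor avoids the sides $v=\pm1$. The return time satisfies $c\le\tau\le C(1+|\log|u||)$.
- **(L2)** We have $f'(u)=|u|^{\theta-1}\psi(u)$, where $0<\theta<1$ and $\psi\ge c$ is Hölder on each side of $0$. For some $\lambda>0$, $|(f^n)'|\ge ce^{\lambda n}$.
- **(L3)** For every open interval $B$, finitely many images $f^iB$ cover $[-1,1]$ up to finitely many points. This follows from the locally eventually onto property.
- **(L4)** The measure $\mu$ is the suspension of an ergodic $F$-invariant probability $\nu$, whose $u$-marginal has a density $\varrho$. We put $\bar\tau=\int\tau\,d\nu$.

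We need three consequences. First, $1/f'$ is piecewise Hölder, so Keller's theorem [15] applies (see also [16]). It shows that $\varrho$ is bounded, and that its essential oscillation on $(u-r,u+r)$ tends to zero in $L^1(du)$ as $r\to0$. Hence $\nu$-almost every point has a neighbourhood on which $\varrho$ is essentially bounded below by a positive constant.

Second, the flow contracts volume, so $|\det DF^n|\le C$. By (L2), $F^n$ contracts vertical segments by a factor at most $Ce^{-\lambda n}$.

Third, put $D(\xi)=\operatorname{dist}(u,\{-1,0,1\})$. Gronwall's inequality for the first two variational equations, together with (L1), gives an $A\ge1$ such that

$$\|DF(\xi)^{\pm1}\|\le CD(\xi)^{-A},\qquad \|DF(\xi)-DF(\xi')\|\le CD(\xi)^{-A}|\xi-\xi'|^\alpha \tag{2}$$

whenever $|u-u'|\le D(\xi)/2$.

### B. The Database and the Ranking

The sign of $u$ at each return gives the usual two-letter symbolic dynamics. A UPO $\gamma\subset\Omega$ is determined by its cyclic word. Let $n(\gamma)$ be its symbolic length, $T_\gamma$ its prime period, and $J_\gamma$ its expanding Floquet multiplier. The database is

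$$\mathcal U_N=\{\gamma:n(\gamma)\le N\}.$$

For $x\in\Omega$, rank these curves by their Euclidean distance from $x$, breaking ties in a fixed order. Let $\gamma_N^K(x)$ be the $K$th orbit and $d_N^K(x)$ its distance. We omit the superscript when $K=1$. The *cell* and the *weight* of $\gamma$ are

$$V_\gamma=\{x:\gamma_N(x)=\gamma\},\qquad w_N(\gamma)=\mu(V_\gamma).$$

By ergodicity, $w_N(\gamma)$ is the fraction of time during which $\gamma$ is nearest to a $\mu$-typical trajectory.

### C. The Longest Orbits Do the Shadowing

**Theorem 1.** *(a) There are $C,c>0$ such that, for all $N,k\ge1$ and $K\le\#\mathcal U_N$,*

$$\mu\Big\{x:\ \min_{i\le K}n(\gamma_N^i(x))\le N-k\Big\}\le CKe^{-ck}.$$

*(b) For fixed $K$ and $\mu$-almost every $x$, we have $N-n(\gamma_N^K(x))=O(\log N)$ and*

$$\lim_{N\to\infty}\frac1N\log d_N^K(x)=-\bar\tau\,\frac{\Lambda_1|\Lambda_3|}{\Lambda_1+|\Lambda_3|}.$$

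*Moreover, $\int d_N\,d\mu\le Ce^{-cN}$.*

Thus a fixed number of the greatest lengths accounts for 99% of the shadowing time, however large the database is. Admitting $K$ tiers adds only $O(\log K)$ further lengths.

The reason is that a small ball around $x$ corresponds to a window of past and future symbols. A typical window can be closed into a periodic word with a few extra symbols, and it has no period much shorter than its length.

### D. Shadowing Times Follow the Trace Formula

**Theorem 2.** *For every $\delta>0$ there is $C_\delta$ such that, for all large $N$, a set of orbits of total weight at least $1-\delta$ satisfies*

$$C_\delta^{-1}\,\frac{T_\gamma}{J_\gamma}\le w_N(\gamma)\le C_\delta\,\frac{T_\gamma}{J_\gamma}. \tag{3}$$

*If $\varphi$ is continuous and $\bar\varphi_\gamma$ is its time average on $\gamma$, then $\sum_\gamma w_N(\gamma)\bar\varphi_\gamma\to\int\varphi\,d\mu$.*

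The occupancy ratio of [2] is proportional to $w_N(\gamma)/T_\gamma$, which by (3) is comparable to $1/J_\gamma$. So shadowing selects the last few lengths in the database, and among them it reproduces the weights of [1] up to bounded factors.

## III. TRANSITIONS

### A. The Markov Chain and Its Entropy

Fix a sampling time $dt>0$. The flow is mixing [12], so the normalised transition counts of [2] converge, for a typical long trajectory, to

$$P_N(\gamma,\gamma')=\mu(V_\gamma\cap S^{-dt}V_{\gamma'})/w_N(\gamma).$$

Cells of zero weight are discarded. The switching probability and the entropy rate of this chain are

$$b_N=\mu\{x:\gamma_N(S^{dt}x)\ne\gamma_N(x)\},\qquad h_N=-\sum_{\gamma,\gamma'}w_N(\gamma)P_N(\gamma,\gamma')\log P_N(\gamma,\gamma').$$

**Theorem 3.** *For every $dt>0$ we have $\liminf_N b_N>0$, and*

$$h_N=(b_N+o(1))\log N.$$

By Ruelle's inequality, the true sequence $\gamma_N(S^{j\,dt}x)$ has entropy rate at most $\Lambda_1dt$. If it were Markov, that rate would equal $h_N$. It is therefore not Markov once $N$ is large.

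The excess entropy has a simple origin. A switch changes the cyclic word near one position. The trajectory determines that position, whereas the chain has to choose it among about $N$ candidates.

### B. Quasi-Invariant Sets

Call any union of cells a *bundle*, and let $\mathcal B_N$ be the family of all bundles. It includes the sets defined in [2] by the signs of eigenvectors.

**Theorem 4.** *For every $\delta>0$ there is $c_\delta>0$ such that every Borel set $E$ with $\delta\le\mu(E)\le1-\delta$ satisfies*

$$\liminf_{N\to\infty}\ \min_{B\in\mathcal B_N}\mu(E\,\triangle\,B)\ge c_\delta .$$

In particular, bundles cannot converge to a wing of the attractor or to any fixed nontrivial quasi-invariant set, whichever eigenvectors define them. For Ulam's partitions into shrinking boxes, the same minimum tends to zero for every $E$.

### C. Relaxation Modes

Let $\Pi_N$ denote averaging over cells with respect to $\mu$.

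**Corollary 5.** *Functions $\varphi_N$ that are constant on the cells of $\mathcal U_N$ cannot converge in measure to a nonconstant function, even along a subsequence. In particular, $\liminf_N\|\varphi-\Pi_N\varphi\|_2>0$ for every nonconstant $\varphi\in L^2(\mu)$.*

*Proof.* We may assume that the functions are real. If $\varphi_N\to\varphi$, choose $a$ with $\mu(\varphi=a)=0$ and $0<\mu(\varphi>a)<1$. The bundles $\{\varphi_N>a\}$ then converge to $\{\varphi>a\}$, contradicting Theorem 4. ∎

The autocovariance that the chain assigns to $\varphi$ is at most $\operatorname{Var}(\Pi_N\varphi)$ at every lag. At short lags it therefore stays below the true autocovariance by an amount that does not vanish as $N\to\infty$.

The effect on the eigenvalues can be computed exactly in a simpler system. Take the shift on $\{0,1\}^{\mathbb Z}$ with independent symbols of mean $p\in(0,1)$. Order the coordinates as $0,-1,1,-2,\dots$, and let two sequences be at distance $2^{-i}$ if they first differ at the $i$th coordinate in this order. Use the orbits of period dividing $N$ as the database.

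**Proposition 6.** *For this shift, the eigenvalues of the one-step transition matrix are $1-j/N$, for $0\le j\le N$. The multiplicity of $1-j/N$ is the number of cyclic binary words of length $N$ with $j$ ones.*

*Proof.* The first $N$ coordinates form an interval, and the nearest orbit is the cyclic word on that interval. One shift replaces the oldest letter by an independent one. Given the cyclic word, all its rotations are equally likely. Hence the transition operator is the restriction of $N^{-1}\sum_iE_i$ to rotation-invariant functions, where $E_i$ averages over the letter $\omega_i$.

This is the classical random-scan Gibbs sampler. The functions $\prod_{i\in I}(\omega_i-p)$ form an eigenbasis, with eigenvalues $1-|I|/N$. Their sums over the rotation classes of $I$ form a basis of the invariant functions. ∎

Here the relaxation time of the chain grows like $N$, although the symbols are independent. Its slow modes reflect the size of the database.

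### D. Remark

Consistency is recovered by recording the position along the orbit. Sample the UPOs at spacing at most $\eta_N$, and let $\pi(x)$ be the nearest sample point. Let $(X_j)$ be the stationary Markov chain whose consecutive pairs have the law of $(\pi(x),\pi(S^{dt}x))$.

By Theorem 1, $\mathbb E|X_{j+1}-S^{dt}X_j|\le Ce^{C\,dt}(e^{-cN}+\eta_N)$. Telescoping and Gronwall's inequality give

$$\mathbb E|X_j-S^{j\,dt}X_0|\le Cje^{Cj\,dt}(e^{-cN}+\eta_N).$$

If $\eta_N\to0$, this chain reproduces the correlations of Lipschitz observables in the limit, at every fixed lag.

## IV. SUMMARY AND CONCLUSION

The dominance of long orbits observed in [2] holds uniformly in the cutoff, and the resulting weights agree with periodic orbit theory. The Markov chain on whole orbits gives the correct averages in the limit. It does not give the correct entropy or short-time correlations, and its bundles approach no nontrivial set.

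Our constants are not explicit, and we measure distances to the exact curves, whereas [2] uses orbits sampled in time. The theorems therefore do not dispute the computations at $N=14$. They show that the bundles found there cannot be approximations to a nontrivial limit as $N\to\infty$. We have proved that the spectral gap closes only for the shift in Proposition 6. Whether it also closes for L63 remains open.

## APPENDIX A: WINDOWS, CLOSING, AND THE PROOF OF THEOREM 1

The local estimates adapt ideas from Pesin theory and Katok's closing lemma [17].

Write $\xi_j=F^j\xi=(u_j,v_j)$ and $\omega_j=\operatorname{sign}u_j$. A *cylinder* is an interval of $u$ with a prescribed initial word. A finite word *has period $d$* if its letters at distance $d$ agree.

Almost every $x$ has a base point $\xi$, with $x=S^t\xi$ and $0\le t<\tau(\xi)$. Since $\tau\in L^2(\nu)$, the base point lies in a set $B$ with $\mu$-probability at most $C\nu(B)^{1/2}$.

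For a small $\varepsilon>0$ and integers $k$ above a large threshold $k_0$, put

$$G_k=\{\xi:\ D(\xi_j)\ge e^{-\varepsilon(k+|j|)}\text{ for all }j\in\mathbb Z\},\qquad \rho_k=e^{-4A\varepsilon k/\alpha}.$$

Since $\varrho$ is bounded, $\nu(G_k^c)\le Ce^{-\varepsilon k}$.

The letter $Q$ denotes a factor $Ce^{a\varepsilon k}$, with $a$ independent of $\varepsilon$, which may change from line to line. Only finitely many such factors occur. We fix $\varepsilon<\alpha\lambda/(8A)$ so small that each of them is at most $e^{\lambda k/10}$ for $k\ge k_0$.

If the base point of $x$ satisfies $D(\xi)\ge e^{-\varepsilon k}/2$, then every UPO satisfies

$$Q^{-1}\operatorname{dist}(\xi,\gamma\cap\Sigma)\le\operatorname{dist}(x,\gamma)\le Q\operatorname{dist}(\xi,\gamma\cap\Sigma). \tag{A1}$$

Indeed, $S^{\pm t}$ is $Q$-Lipschitz on $\Omega$ by (L1). By transversality, an orbit passing within $1/Q$ of $\xi$ crosses $\Sigma$ at a comparable distance from $\xi$.

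### 1. Distances and words

**Lemma A1.** *Let $\xi_m\in G_k$ and $i\le m$. The inverse branch $h$ of $f^{m-i}$ with $h(u_m)=u_i$ is defined on $[u_m-\rho_k,u_m+\rho_k]$. Its image lies within $D(\xi_i)/2$ of $u_i$, and $|h'|$ varies by a factor at most $2$.*

*If an orbit segment $\xi'_i,\dots,\xi'_m$ has $|u'_l-u_l|\le D(\xi_l)/2$ for $i\le l<m$, then for $i\le j\le m$,*

$$|\xi'_j-\xi_j|\le Ce^{-\lambda(j-i)}|v'_i-v_i|+Ce^{A\varepsilon k}e^{-\lambda(m-j)/2}|u'_m-u_m|. \tag{A2}$$

*Proof.* Pull the interval back one step at a time. At time $l+1$ it lies within $C\rho_ke^{-\lambda(m-l)}$ of $u_{l+1}$. This radius is much smaller than $D(\xi_l)\ge e^{-\varepsilon(k+m-l)}$. Since $f'\ge c$, the interval is covered by the image of the $D(\xi_l)/2$-neighbourhood of $u_l$. By (2), $\log|h'|$ varies by at most

$$\sum_l CD(\xi_l)^{-A}\big(\rho_ke^{-\lambda(m-l)}\big)^\alpha\le Ce^{-3A\varepsilon k}.$$

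For (A2), expansion gives $|u'_l-u_l|\le Ce^{-\lambda(m-l)}|u'_m-u_m|$. Replacing $u_l$ by $u'_l$ in $g(u_l,v_l)$ causes a vertical error at most $CD(\xi_l)^{-A}|u'_l-u_l|$. By time $j$, this error has been contracted by $Ce^{-\lambda(j-l)}$ along the fibres above the orbit of $u'$. Sum over $l<j$ and add the contracted initial error. ∎

Say that $\xi'$ *follows* $\xi$ on $[s,m)$ if their symbols agree there and $|u'_m-u_m|\le\rho_k$. When $\xi_m\in G_k$, the points $u'_j$ then lie on the inverse branches of Lemma A1.

**Lemma A2.** *Let $s<0\le m$ with $m-s\ge k$, and let $\xi_s,\xi_0,\xi_m\in G_k$. Put*

$$\ell_+=|(f^m)'(u_0)|^{-1},\qquad \ell_-=\prod_{s\le j<0}|\partial_vg(\xi_j)|.$$

*For every $\xi'$ with a full orbit:*

*(a) if $|\xi'-\xi|\le\min(\ell_+,\ell_-)/Q$, then $\xi'$ follows $\xi$ on $[s,m)$;*

*(b) if $\xi'$ follows $\xi$ on $[s-k,m)$, then $|\xi'-\xi|\le e^{-\varepsilon k}\max(\ell_+,\ell_-)$.*

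*Proof.* Consider an $f$-orbit $\tilde u_s,\dots,\tilde u_0$ with $|\tilde u_j-u_j|\le D(\xi_j)/2$ and $|\tilde u_0-u_0|\le C\rho_k$. Let $Y=\{\tilde u_s\}\times[v_s-\rho_k,v_s+\rho_k]$, and put $i_j=\min(j-s,-j)$.

By (A2), applied with final time $0$, the segment $F^{j-s}Y$ lies within $Ce^{A\varepsilon k}\rho_ke^{-\lambda i_j/2}$ of $\xi_j$. Also $D(\xi_j)\ge e^{-\varepsilon(k+i_j)}$. By (2), the relative errors in $\partial_vg$ add up to at most

$$\sum_jCe^{2A\varepsilon(k+i_j)}\big(e^{A\varepsilon k}\rho_ke^{-\lambda i_j/2}\big)^\alpha\le Ce^{-A\varepsilon k}.$$

So $F^{|s|}$ contracts $Y$ by $\ell_-$, up to a factor $2$. By (A2), it sends the midpoint of $Y$ to within $Ce^{A\varepsilon k}|\tilde u_0-u_0|$ of $\xi$.

(a) For a suitable $Q$, the hypothesis gives $|u'_0-u_0|\le\min(\rho_k\ell_+/2,\rho_k)$. Lemma A1 at time $m$ shows that $\xi'$ follows $\xi$ on $[0,m)$. Lemma A1 at time $0$ provides an orbit $\tilde u_j$ ending at $u'_0$. The point $\xi'$ is within $\rho_k\ell_-/2$ of the image of the midpoint of $Y$, so $\xi'\in F^{|s|}Y$. Since $F$ is injective, $\xi'_s\in Y$, and the past symbols agree too.

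(b) By (A2) with $i=s-k$, we have $|\xi'_s-\xi_s|\le Ce^{-\lambda k}+Q\rho_ke^{-\lambda k/2}\le\rho_k$. Also $|u'_0-u_0|\le2\rho_k\ell_+$. Take $\tilde u_j=u'_j$. Then $\xi'_s\in Y$, so $|\xi'-\xi|\le2\rho_k\ell_-+Ce^{A\varepsilon k}\rho_k\ell_+$, which gives the claim. ∎

**Lemma A3.** *For all $d,l\ge1$, $\ \nu\{\omega_j=\omega_{j+d}\text{ for }0\le j<l\}\le Ce^{-cl}$.*

*Proof.* We may take $l\ge k_0$ and discard the points with $\xi_d\notin G_l$. Within a cylinder $Z$ of $d$ symbols, the event equals $Z\cap f^{-d}Z'$, where $Z'$ is a cylinder of $l$ symbols determined by $Z$. We have $|Z'|\le Ce^{-\lambda l}\le\rho_l$. If this set contains a point that was not discarded, Lemma A1 gives $|Z\cap f^{-d}Z'|\le Ce^{-\lambda l}\rho_l^{-1}|Z|$. Sum over $Z$ and use the bound on $\varrho$. ∎

### 2. Balanced windows

The function $H=\inf_{n\ge0}(\log|(f^n)'|-\lambda n)$ is bounded, and $a^+:=\log|f'|+H\circ F-H\ge\lambda$. Define $a^-\ge\lambda$ from $-\log|\partial_vg|$ in the same way. Both functions are $O(1+|\log D|)$. Their means are $\bar\tau\Lambda_1$ and $\bar\tau|\Lambda_3|$.

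Given $n$, let $s=s_n$ be the largest integer in $[-n,0]$ for which

$$\Delta:=\sum_{s\le j<0}a^-(\xi_j)-\sum_{0\le j<s+n}a^+(\xi_j)\ge0.$$

Put $m_n=s_n+n$, $W_n=[s_n,m_n)$ and $r_n=\exp\big(-\sum_{0\le j<m_n}a^+(\xi_j)\big)$. Then $s_n<0\le m_n$, and maximality gives

$$0\le\Delta<a^-(\xi_{s_n})+a^+(\xi_{m_n}). \tag{A3}$$

If $\xi_{s_n},\xi_{m_n}\in G_k$, then $e^\Delta\le Q$. It follows that

$$r_n/Q\le\ell_\pm\le Cr_n,\qquad r_n\le Qe^{-\lambda n/2},\qquad r_n\le Qe^{-\lambda k/2}r_{n-k}. \tag{A4}$$

The last inequality holds because $W_n$ extends at least $k/2$ steps beyond $W_{n-k}$ on one side.

By Birkhoff's theorem, almost surely $m_n/n\to|\Lambda_3|/(\Lambda_1+|\Lambda_3|)$. Hence $n^{-1}\log r_n$ tends to the limit in Theorem 1(b).

The position of the window depends on the point, so we must control the law of its starting point. Keep a window fixed along an orbit and advance the present by one step. Then $\Delta$ increases by at least $2\lambda$. Hence the start of the balanced window is nondecreasing in the present time. By (A3), a given point $\zeta$ is the start for at most

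$$C\big(1+|\log D(\zeta)|+|\log D(F^n\zeta)|\big) \tag{A5}$$

present times.

Let $\nu'$ be any invariant probability with $1+\int(\log D)^2d\nu'\le M$. By invariance, $\nu'\{\xi_{s_n}\in B\}$ is the integral over $B$ of this number of present times. The Cauchy–Schwarz inequality gives

$$\nu'\{\xi:\xi_{s_n}\in B\}\le C\sqrt{M\nu'(B)}. \tag{A6}$$

The same bound holds with $s_n+i$ in place of $s_n$, for any fixed $i$.

### 3. The nearest orbits

**Proposition A4.** *There is $\beta>0$ such that, for $k_0\le k\le\beta N$, the following holds on an event $\mathcal G_{N,k}$ of $\mu$-probability at least $1-Ce^{-ck}$. For every $K\le e^{\varepsilon k}$,*

$$r_{N+k}/Q\le d_N^K(x)\le Qr_{N-2k}.$$

*Every $\gamma\in\mathcal U_N$ with $\operatorname{dist}(x,\gamma)\le e^{\varepsilon k}d_N^K(x)$ has $n(\gamma)>N-4k$. It also has exactly one section point that follows $\xi$ on $W_{N-3k}$.*

*Proof.* **Covering.** Choose $j$ with $|(f^j)'|\ge4$, and choose $l_0$ smaller than the length of every branch of $f^j$. An interval shorter than $l_0$ meets at most two branches, so its image contains an interval twice as long. Apply (L3) to the finitely many intervals of a grid of mesh $l_0/3$. It follows that, for any interval of length $l<1/2$, the first $C\log(1/l)$ images cover $[-1,1]$ up to a finite set.

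Now take the grid of mesh $\rho_ke^{-\varepsilon k}/2$. For small $\varepsilon$, the covering time of each grid interval is at most $k$. Split each grid interval into the branches of $f^i$, for each $i\le k$. Let $Z_k$ be the set of endpoints of the images of all these pieces. Then $\#Z_k\le C4^k$.

**The event.** Define $\mathcal G_{N,k}$ by three conditions.

1. The point $\xi_0$ lies in $G_k$. So do $\xi_{s_n}$ and $\xi_{m_n}$, for $n=N-3k$, $N-2k$ and $N+k$.
2. The word on $W_{N-3k}$ has no period $\le N-4k$. The words of length $N+k$ starting at $s_{N-3k}$ and at $s_{N+k}$ have no period $\le N$.
3. The point $u_{s_{N-2k}-k}$ is farther than $e^{-\lambda N/2}$ from $Z_k$.

By (A6), each condition fails with probability at most $Ce^{-ck}$. For the second, sum Lemma A3 over the possible periods. For the third, choose $\beta\le1/10$ with $\beta\log4\le\lambda/4$.

**Closing.** Let $[s,m)=W_{N-2k}$ and $I=[u_m-\rho_k,u_m+\rho_k]$. Let $h$ be the inverse branch of Lemma A1 from time $m$ to time $s-k$. The interval $h(I)$ has length at most $Ce^{-\lambda(N-k)}$, so it avoids $Z_k$.

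The interval $I$ contains at least $e^{\varepsilon k}$ disjoint open grid intervals $B$. For each of them, some piece of $B$ is mapped monotonically over $h(I)$ by an iterate $f^i$ with $i\le k$. Composing its inverse with $h$ gives a continuous map $I\to B\subset I$, which has a fixed point. This is a periodic point of $f$ of period at most $(N-k)+i\le N$. Contraction of the vertical fibre lifts it to a periodic point of $F$.

We obtain at least $e^{\varepsilon k}$ distinct section points of the database that follow $\xi$ on $[s-k,m)$. By Lemma A2(b), they lie within $r_{N-2k}$ of $\xi$.

**Conclusion.** By (A4) and Lemma A2(a), every section point of the database within $Qr_{N-2k}$ of $\xi$ follows $\xi$ on $W_{N-3k}$. By condition 2, its period exceeds $N-4k$.

If two distinct points of one orbit followed $\xi$ on this window, one would be the image of the other under $F^i$, with $0<i\le N/2$. The word on the window would then have period $i$, which is excluded. So the points constructed above lie on distinct orbits. Together with (A1), this proves the upper bound and the last two assertions.

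An orbit within $r_{N+k}/Q$ of $x$ would have a point following $\xi$ on $W_{N+k}$. Condition 2 excludes this, which proves the lower bound. ∎

*Proof of Theorem 1.* For (a), we may assume $k<N$. Apply Proposition A4 with $k'=\lfloor\min(k/4,\beta N)\rfloor$. If $k'<k_0$ or $K>e^{\varepsilon k'}$, the asserted bound exceeds $1$ for suitable $C$ and $c$.

For (b), take $k=\lceil C\log N\rceil$ with $C$ large, and use the Borel–Cantelli lemma and the limit of $n^{-1}\log r_n$. For the integral, take $k=\lfloor\beta N\rfloor$ and use (A4). ∎

## APPENDIX B: THE CELLS, AND THE PROOF OF THEOREM 2

From now on $N$ is large and $L=\lceil(\log N)^2\rceil$. The letter $M$ denotes constants that may depend on $\delta$ and on the parameters chosen from it, but not on $N$. Let $\nu_\gamma$ be the uniform probability on $\gamma\cap\Sigma$.

For $x\in\mathcal G_{N,k}$, write $[s,m)=W_{N-3k}$. Let $q$ be the point of $\gamma=\gamma_N(x)$ that follows $\xi$ there. Call $\sigma(x)=q_s$ the *cut point*, and call $q_{s-3k},\dots,q_{s-1}$ the *seam*. The seam and the points $q_s,\dots,q_{m-1}$ together exhaust $\gamma\cap\Sigma$.

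**Lemma B1.** *Let $\delta>0$. For every sufficiently large $k$ there is $\eta>0$ such that, for large $N$, the following hold on an event $\mathcal H\subset\mathcal G_{N,k}$ of probability at least $1-\delta$:*

*(i) $D\ge\eta$ on the seam;*

*(ii) $1+\int(\log D)^2d\nu_\gamma\le M_0$, where $M_0$ does not depend on $\delta$;*

*(iii) no word of length $4L$ occurs at two positions of the cyclic word of $\gamma$.*

*Moreover, $\nu_{\gamma_N(x)}\to\nu$ weakly, in probability.*

*Proof.* (i) For small $\eta$, the set of $u$ with $0<D<\eta$ consists of four intervals. Their images under $f,\dots,f^{3k}$ shrink to a finite set as $\eta\to0$. If (i) fails, $u_s$ is within $Ce^{-\lambda(N-3k)}$ of one of these images. By (A6), this has small probability.

(ii) Lemma A1 gives $D(q_j)\ge D(\xi_j)/2$ on the window. Apply Birkhoff's theorem on $[-N,N]$. By (i), the seam contributes $o(1)$.

(iii) By Lemma A3, with probability $1-O(N^2e^{-cL})$ no word of length $L$ occurs twice in $\omega_{-N},\dots,\omega_N$. Suppose a word of length $4L$ occurs twice in $\gamma$. Delete the offsets at which either occurrence meets the seam. At most three runs remain, of total length at least $4L-6k$. One of them has length at least $L$, and it gives a repetition inside the window.

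Finally, (A2) shows that $|q_j-\xi_j|\to0$ uniformly for $j$ at distance at least $L$ from both ends of the window. The empirical measure of $\xi$ on the window tends to $\nu$ by Birkhoff's theorem. As $\delta$ is arbitrary, the last assertion follows. ∎

For continuous $\varphi$, put $\hat\varphi(\xi)=\int_0^{\tau(\xi)}\varphi(S^t\xi)\,dt$. This function is continuous for $u\neq0$ and is $O(1+|\log D|)$. Weak convergence and (ii) give

$$\int\hat\varphi\,d\nu_{\gamma_N(x)}\longrightarrow\bar\tau\int\varphi\,d\mu\quad\text{in probability}. \tag{B1}$$

**Lemma B2.** *For every $\gamma$ and every $\sigma\in\gamma\cap\Sigma$,*

$$\mu\{x\in\mathcal H:\ \gamma_N(x)=\gamma,\ \sigma(x)=\sigma\}\le M/J_\gamma .$$

*Proof.* Put $n'=N-3k$. For such $x$, the point $u_s$ lies in the same $n'$-cylinder as $\sigma$. Their images under $f^{n'}$ are within $\rho_k$ of each other. By Lemma A1, the derivatives of $f^{n'}$ at the two points agree up to a factor $2$. Hence the possible values of $u_s$ have Lebesgue measure at most $4\rho_k/|(f^{n'})'(\sigma)|$.

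If $n(\gamma)\le n'$, this derivative is at least $cJ_\gamma$. Otherwise it differs from $J_\gamma$ by at most $3k$ factors from the seam, and these are bounded by (i) and (2). So $\xi_s$ lies in a set of $\nu$-measure at most $M/J_\gamma$. On $\mathcal H$, both the multiplicity (A5) and the return time $\tau(\xi)$ are at most $M$, and the bound follows. ∎

The next lemma shows that a typical cell contains a tube around most of its orbit.

**Lemma B3.** *Let $\delta>0$. For large $N$, orbits $\gamma$ of total weight at least $1-\delta$ have a set $\mathcal Q\subset\gamma\cap\Sigma$ with $\nu_\gamma(\mathcal Q)\ge1-\delta$, and disjoint sets $\mathcal T(q)\subset\Sigma$ for $q\in\mathcal Q$, such that:*

*(a) $D(q)\ge1/M$, and $\mathcal T(q)$ lies within $Me^{-\lambda N/2}$ of $q$;*

*(b) every $x$ with base point in $\mathcal T(q)$ belongs to $V_\gamma$;*

*(c) $\nu(\mathcal T(q))\ge1/(MJ_\gamma)$.*

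*Proof.* **Choice of $\mathcal Q$.** Apply Lemma B1 with $\delta/2$. Then $n:=n(\gamma)>N-4k$. Let $\delta'>0$ be small compared with $\delta^2/M_0$.

Let $R_j$ be the set of points for which some integer $d\ne0$ satisfies

$$\omega_i=\omega_{i-d}\quad\text{for all }0\le i<\max(j,|d|).$$

By Lemma A3, we can fix $j\ge4k$ with $\nu(R_j)<\delta'$. Let $R\subset R_j$ be defined by the same condition with $|d|\le4L$. Membership of $R$ depends only on the symbols within distance $8L$. Comparing $\gamma$ with the orbit of $\xi$ and using Birkhoff's theorem gives $\nu_\gamma(R)<\delta'$, outside an event of probability $o(1)$.

Let $O$ be the open set of points such that $\varrho\ge\eta'$ almost everywhere on a neighbourhood of $[u-\eta',u+\eta']$. For small $\eta'$ we have $\nu(O)>1-\delta'$. By weak convergence, $\nu_\gamma(O)>1-\delta'$ outside an event of probability $o(1)$.

A point of $\gamma$ with $D=e^{-\varepsilon t}$ and $t>k_1$ excludes at most $2t$ points of $\gamma$ from $G_{k_1}$. Hence $\nu_\gamma(G_{k_1}^c)\le2M_0/(\varepsilon^2k_1)$, which is less than $\delta'$ for a large fixed $k_1$.

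For any $q\in\gamma\cap\Sigma$, now let $[s,m)=W_{N+j}(q)$ and $r=r_{N+j}(q)$. Let $k_2\ge k_1$ be fixed below. Define $\mathcal Q$ by the conditions

$$q,\ q_s,\ q_m\in G_{k_1},\qquad q_s\notin R,\qquad q_{s-k_2}\in O.$$

Applying (A6) to $\nu_\gamma$ gives $\nu_\gamma(\mathcal Q)\ge1-\delta$, whatever the value of $k_2$.

**Isolation.** Let $q\in\mathcal Q$. By Lemma A2(a) and (A4), there is $M_1$, depending only on $k_1$, such that any database point $q'$ within $r/M_1$ of $q$ has the same symbols as $q$ on $[s,m)$. Let $n'\le N$ be its period. If $n'=n$, then $q'=q$.

Otherwise put $d=n-n'$, so that $0<|d|<n$. The symbols of $q$ satisfy

$$\omega_i=\omega_{i+n'}=\omega_{i-d}\quad\text{for }s\le i<s+N+j-n'.$$

This range has length at least $\max(j,|d|)$. If $|d|\le4L$, then $q_s\in R$. If $|d|>4L$, then Lemma B1(iii) fails. Both are excluded, so every other section point of the database is at distance at least $r/M_1$ from $q$.

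**The tube.** Let $\mathcal T(q)$ consist of the points that follow $q$ on $[s-k_2,m)$, with tolerance $\rho_{k_2}$. By Lemma A2(b), they lie within $Ce^{-\varepsilon k_2}r$ of $q$. Apply (A1) with parameter $k_1$, and then choose $k_2$ large. Isolation gives (b) and the disjointness of the sets $\mathcal T(q)$. Part (a) follows from (A4).

By invariance, $\nu(\mathcal T(q))$ is the integral of $\varrho$ over the pullback of the $\rho_{k_2}$-neighbourhood from time $m$ to time $s-k_2$. This pullback is exponentially short, so $\varrho\ge\eta'$ on it. By Lemma A1, its length is at least

$$\rho_{k_2}\big/\big|(f^{N+j+k_2})'(q_{s-k_2})\big|.$$

This derivative equals $J_\gamma$ times its first $N+j+k_2-n\le4k+j+k_2$ factors. Those factors occur within a bounded time of $s$, and $q_s\in G_{k_1}$, so they are bounded. This proves (c). ∎

*Proof of Theorem 2.* Summing Lemma B3(c) over $\mathcal Q$ and using $\tau\ge c$ gives $w_N(\gamma)\ge N/(MJ_\gamma)$.

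The cells with less than half of their mass in $\mathcal H$ have total weight at most $2\delta$. For every other cell, summing Lemma B2 over $\sigma$ gives $w_N(\gamma)\le2MN/J_\gamma$.

By Theorem 1 and (B1), $T_{\gamma_N(x)}/N\to\bar\tau$ in probability. This proves (3), after renaming $\delta$. Also by (B1), $\bar\varphi_{\gamma_N(x)}\to\int\varphi\,d\mu$ in probability. Bounded convergence gives the last assertion. ∎

## APPENDIX C: PROOFS OF THEOREMS 3 AND 4

### 1. Proof of Theorem 3

**Switching.** Fix $k$ large. Suppose that $x$ and $S^Tx$ lie in $\mathcal G_{N,k}$ and have the same nearest orbit $\gamma$, which satisfies Lemma B1(iii). Let $\xi_i$ be the base point of $S^Tx$. Let $[s,m)$ and $[s',m')$ be the two windows of length $N-3k$, both indexed along the orbit of $\xi$.

For fixed $T$, both windows contain $[0,4L)$ with probability tending to one. By (iii), the same point of $\gamma$ then matches the symbols of $\xi$ on both windows. If $s'\ge s+4k$, the word on $[s,s+N+k)$ has period $n(\gamma)$. This contradicts condition 2 in the definition of $\mathcal G_{N,k}$.

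Since $\xi_s,\xi_m\in G_k$, the bound (A5) allows at most $Ck^2$ present times whose window starts in $[s,s+4k)$. Hence $i\le Ck^2$. The probability of this tends to zero as $T\to\infty$.

We can therefore fix $T=j\,dt$ such that $\gamma_N(S^Tx)\ne\gamma_N(x)$ with probability at least $1/2$, for all large $N$. By stationarity, $b_N\ge1/(2j)$.

**Upper bound.** Put $\gamma=\gamma_N(x)$ and $\gamma'=\gamma_N(S^{dt}x)$. Then $h_N$ is the conditional entropy of $\gamma'$ given $\gamma$. Since UPOs are invariant, Gronwall's inequality gives $\operatorname{dist}(x,\gamma')\le e^{C\,dt}d_N(x)$. For $k$ above a threshold depending on $dt$, Proposition A4 shows that on $\mathcal G_{N,k}$ both periodic words contain the word of $\xi$ on $W_{N-3k}$.

Let $\kappa(x)$ be the least $k\le\beta N$ above this threshold with $x\in\mathcal G_{N,k}$, and let $\kappa(x)=\infty$ if there is none. By the exponential tail bound, $\kappa$ has bounded entropy, its finite part has bounded mean, and $\mu(\kappa=\infty)\le Ce^{-cN}$.

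Given $\gamma$ and $\kappa=k$, the orbit $\gamma'$ is determined by the cut point, by its own length, and by at most $3k$ further letters. This leaves at most $N\cdot4k\cdot2^{3k}$ choices. If $\kappa=\infty$, there are at most $2^{N+1}$ choices. Conditioning on $\kappa$ and on whether a switch occurs gives

$$h_N\le b_N\log N+O(1).$$

**Lower bound.** Fix $\delta>0$ and a large $k$. By Lemmas B1 and B2 and Theorem 2, there is an event $\mathcal H'\subset\mathcal G_{N,k}$ of probability at least $1-\delta$ on which both orbits satisfy (iii), and for which

$$\mu\{x\in\mathcal H':\ \gamma_N(x)=\gamma,\ \sigma(x)=\sigma\}\le Mw_N(\gamma)/N \tag{C1}$$

for all $\gamma$ and $\sigma$.

We claim that on $\mathcal H'$ a given pair $\gamma\ne\gamma'$ allows at most $10L$ cut points. Write $\gamma(i)$ and $\gamma'(i)$ for the periodic words, and $n,n'$ for their lengths. If the claim fails, there are two cut points at positions $0$ and $a$, with $5L\le a\le n-5L$. For some shifts $y,y'$ we then have

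$$\gamma(i)=\gamma'(i+y)\ \text{ on }[0,N-3k),\qquad \gamma(i)=\gamma'(i+y')\ \text{ on }[a,a+N-3k).$$

Both ranges contain $[a,a+4L)$, so (iii) gives $y\equiv y'\pmod{n'}$. Their union contains $[0,n+4L)$, so $\gamma'$ has the same word of length $4L$ at $y$ and at $y+n$. By (iii) again, $n'$ divides $n$. Both lengths lie in $(N/2,N]$, so $n=n'$ and $\gamma=\gamma'$. This proves the claim.

By (C1), each switching pair has mass at most $10LMw_N(\gamma)/N$ in $\mathcal H'$. Switching pairs with $P_N(\gamma,\gamma')>20LM/N$ therefore have at least half of their mass outside $\mathcal H'$. Their total mass is at most $2\delta$. Hence

$$h_N\ge(b_N-2\delta)\log\frac{N}{20LM}.$$

Since $\log L=o(\log N)$ and $\delta$ is arbitrary, the theorem follows. ∎

### 2. Proof of Theorem 4

Choose a continuous $\varphi$ with $0\le\varphi\le1$ and $\|\varphi-1_E\|_1\le\eta<\delta/2$. Both $\varphi$ and $1-\varphi$ have mean greater than $\delta/2$.

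Apply Lemma B3 with a small $\delta'$ in place of $\delta$. By Lemma B1(ii) and the Cauchy–Schwarz inequality, the return times of the section points outside $\mathcal Q$ add up to at most $CN\sqrt{M_0\delta'}$. Fix $\delta'$, depending only on $\delta$, so that this is at most $\bar\tau\delta N/8$.

By (B1) and Theorem 2, for large $N$ there are orbits of total weight at least $1/2$ that satisfy the conclusions of Lemma B3 and also

$$w_N(\gamma)\le\frac{MN}{J_\gamma},\qquad \sum_{q\in\mathcal Q}\hat\varphi(q)\ge\frac{\bar\tau\delta N}{4},$$

with the same lower bound for $1-\varphi$. By Lemma B3(a), $\hat\varphi=\hat\varphi(q)+o(1)$ uniformly on $\mathcal T(q)$. Parts (b) and (c) then give

$$\int_{V_\gamma}\varphi\,d\mu\ \ge\ \frac1{\bar\tau}\sum_{q\in\mathcal Q}\int_{\mathcal T(q)}\hat\varphi\,d\nu\ \ge\ \frac{\delta N}{8MJ_\gamma}\ \ge\ \frac{\delta}{8M^2}\,w_N(\gamma).$$

The same holds for $1-\varphi$. The constant $M$ depends only on $\delta$, and $\varphi$ affects only how large $N$ must be.

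For any bundle $B$, the function $|\varphi-1_B|$ equals either $\varphi$ or $1-\varphi$ on each cell. Therefore

$$\mu(E\triangle B)\ge\int|\varphi-1_B|\,d\mu-\eta\ge\frac{\delta}{16M^2}-\eta .$$

Let $N\to\infty$ and then $\eta\to0$. ∎
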